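# Blocks of affine quantum Schur algebras via the Cayley–Hamilton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fu's classification of the blocks of affine quantum Schur algebras and of polynomial representations of quantum affine $\mathfrak{gl}_n$. For each central character we write down one indecomposable module, and show that every simple module with that character is a composition factor of it. The tools are Dedekind's lemma and the Cayley–Hamilton theorem. For the Schur algebras, the proof works over any field and at any nonzero parameter.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$, and let $v\in\mathbb C^*$ not be a root of unity. Let $\widehat{\mathcal F}_n$ be the category of finite-dimensional polynomial representations of $U_v(\widehat{\mathfrak{gl}}_n)$. Let $\widehat{\mathcal F}_{n,r}$ be the category of finite-dimensional modules over the affine quantum Schur algebra $\mathcal S_\vartriangle(n,r)_v$. The definitions are recalled in §2 and §4.

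Let $\Gamma$ be the set of polynomials in $\mathbb C[u]$ with constant term $1$, and $\Gamma_r$ the subset of those of degree $r$. A tuple $\mathbf Q=(Q_1,\dots,Q_n)\in\Gamma^n$ is *dominant* if each $Q_i(v^{i-1}u)/Q_{i+1}(v^{i+1}u)$ is a polynomial. Put
$$\pi(\mathbf Q)=Q_1(u)\cdots Q_n(u).$$
The simple objects $L(\mathbf Q)$ of $\widehat{\mathcal F}_n$ are labelled by the dominant tuples [FM]. Those of $\widehat{\mathcal F}_{n,r}$ are the ones with $\deg\pi(\mathbf Q)=r$ [DDF].

Let $\mathsf X(n)$ be the multiplicative group of $n$-tuples of quotients of elements of $\Gamma$. For $a\in\mathbb C^*$, let $\Lambda_{i,a}$ be the tuple with $1-au$ in position $i$ and $1$ elsewhere. Let $\mathsf R(n)$ be the subgroup generated by the elements $\Lambda_{i,a}\Lambda_{i+1,a}^{-1}$. The class $\overline{\mathbf Q}\in\mathsf X(n)/\mathsf R(n)$ is the *elliptic character* of $L(\mathbf Q)$.

Write $\Xi_n$ and $\Xi_{n,r}$ for the sets of elliptic characters of simple objects of $\widehat{\mathcal F}_n$ and $\widehat{\mathcal F}_{n,r}$. A subscript $\chi$ denotes the full subcategory of modules all of whose composition factors have elliptic character $\chi$.

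**Theorem A** (Fu [F1, Theorems 6.8 and 6.9]). *The block decompositions of $\widehat{\mathcal F}_n$ and $\widehat{\mathcal F}_{n,r}$ are*
$$\widehat{\mathcal F}_n=\bigoplus_{\chi\in\Xi_n}\widehat{\mathcal F}_{n,\chi},\qquad \widehat{\mathcal F}_{n,r}=\bigoplus_{\chi\in\Xi_{n,r}}\widehat{\mathcal F}_{n,r,\chi}.$$
*For dominant $\mathbf Q,\mathbf Q'$ with $\deg\pi(\mathbf Q)=r$ and $\deg\pi(\mathbf Q')=t$, the following are equivalent:*

1. *$L(\mathbf Q)$ and $L(\mathbf Q')$ lie in the same block of $\widehat{\mathcal F}_n$;*
2. *$r=t$, and they lie in the same block of $\widehat{\mathcal F}_{n,r}$;*
3. *$\overline{\mathbf Q}=\overline{\mathbf Q'}$;*
4. *$r=t$ and $\pi(\mathbf Q)=\pi(\mathbf Q')$.*

### 1.2 Previous work

Fu's proof adapts the approach of Chari and Moura [CM] to the blocks of quantum loop algebras; see also Etingof and Moura [EM]. It uses:

- $q$-characters;
- the finite-dimensionality of Weyl modules [CP] and their factorization into fundamental modules;
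- a vanishing argument for $\operatorname{Ext}^1$;
- the theorem of Akasaka–Kashiwara, Chari and Varagnolo–Vasserot that suitably ordered tensor products are cyclic.

A second route is Müller's theorem ([M, Theorem 7]; see [BG, §2.10]). For a finitely generated algebra that is finite over its centre, it identifies the blocks with the maximal ideals of the *full* centre. Gordon observed that this gives the blocks of affine Hecke algebras (see [LM]). By Morita equivalence, it also gives the blocks of $\widehat{\mathcal F}_{n,r}$ when $n\ge r$.

For $n<r$ this route needs the centre of the Schur algebra, whose description was conjectured in [DDF, 5.2.4]. Fu and Hu [FH] proved the conjecture in 2026, from a double centralizer theorem in characteristic $0$ with $v$ not a root of unity. Their proof uses Frobenius extensions, localization at height-one primes, and the irreducibility criterion for principal series. For $v=1$ the centre is determined in [Y, F2].

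### 1.3 What is new

We give a direct proof that uses neither the four ingredients above, nor Müller's theorem, nor any knowledge of the full centre. It proves the following more general statement.

**Theorem B.** *Let $\Bbbk$ be any field, $v\in\Bbbk^*$, $n\ge1$ and $r\ge0$. Let $S=\mathcal S_\vartriangle(n,r)_v$ be the affine quantum Schur algebra over $\Bbbk$, with its central subalgebra $Z=\Bbbk[X_1^{\pm1},\dots,X_r^{\pm1}]^{\mathfrak S_r}$. Let $e\in S$ be the idempotent of weight $(r,0,\dots,0)$. For each maximal ideal $\mathfrak m$ of $Z$, the module*
$$W_{\mathfrak m}=Se/\mathfrak mSe$$
*is finite-dimensional and indecomposable, and its composition factors are exactly the simple $S$-modules killed by $\mathfrak m$.*

*Consequently, the blocks of finite-dimensional $S$-modules are indexed by the maximal ideals of $Z$. The block of $\mathfrak m$ consists of the modules killed by a power of $\mathfrak m$.*

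Theorem B is proved in §3 from the definition of $S$. Section 4 translates it into Theorem A. The only representation theory quoted there is the map from $U_v(\widehat{\mathfrak{gl}}_n)$ onto $S$ and the labelling of the simple modules, which form the setting of Theorem A.

Several of the ideas are known. Linking simple modules inside one cyclic module is also the strategy of [CM, F1]. The modules $Se$ and $W_{\mathfrak m}$ are modelled on the global and local Weyl modules of [CP], and on the use of the spherical idempotent in [EG]. Lemma 1 is classical (compare [L]), and we include its proof. The new step is to deduce linkage from the *faithfulness* of $Se$. Faithfulness can be checked over a field of rational functions, where the Hecke algebra becomes a matrix algebra.

### 1.4 Blocks

As in [EM, F1], two indecomposable objects of a finite-length abelian category lie in the same block if no direct sum decomposition of the category separates them. In any such decomposition, an indecomposable object lies in one summand together with all its composition factors. This gives the following criterion.

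> **(∗)** Suppose that $\mathcal C=\bigoplus_\alpha\mathcal C_\alpha$, and that each $\mathcal C_\alpha$ contains an indecomposable object having every simple object of $\mathcal C_\alpha$ as a composition factor. Then the $\mathcal C_\alpha$ are the blocks of $\mathcal C$.

## 2. The algebra $S$

In §§2–3 the field $\Bbbk$ and the parameter $v\in\Bbbk^*$ are arbitrary. Put
$$q=v^2,\qquad R=\Bbbk[X_1^{\pm1},\dots,X_r^{\pm1}],\qquad Z=R^{\mathfrak S_r}=\Bbbk[\sigma_1,\dots,\sigma_r,\sigma_r^{-1}],$$
where the $\sigma_j$ are the elementary symmetric polynomials. The ring $Z$ is Noetherian, and $R$ is a finitely generated $Z$-module.

The affine Hecke algebra $H$ is generated by $R$ and $T_1,\dots,T_{r-1}$, subject to the braid relations and
$$(T_i+1)(T_i-q)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).$$
Write $s_i=(i,i+1)$. The relations give the usual commutation rule
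$$fT_i=T_if^{s_i}+b_i\,(f-f^{s_i})\quad(f\in R),\qquad b_i=\frac{(q-1)X_{i+1}}{X_{i+1}-X_i},\tag{1}$$
in which $b_i(f-f^{s_i})\in R$. Hence $Z$ is central in $H$, and $H=\sum_{w\in\mathfrak S_r}T_wR$.

The affine tensor space $V=\Omega^{\otimes r}$ of [VV] is the right $H$-module that is free over $R$ on symbols $\omega_{\mathbf i}$, for $\mathbf i\in\{1,\dots,n\}^r$, with
$$\omega_{\mathbf i}T_k=\begin{cases}q\,\omega_{\mathbf i}&\text{if } i_k=i_{k+1},\\ v\,\omega_{\mathbf is_k}&\text{if } i_k<i_{k+1},\\ v\,\omega_{\mathbf is_k}+(q-1)\,\omega_{\mathbf i}&\text{if } i_k>i_{k+1}.\end{cases}\tag{2}$$
In the notation of [F1], where $\mathbf i$ ranges over $\mathbb Z^r$, multiplication by $X_j$ subtracts $n$ from $i_j$.

By definition,
$$S=\operatorname{End}_H(V).$$
For $r=0$ we take $H=V=S=Z=\Bbbk$. Multiplication on $V$ embeds $Z$ in the centre of $S$. Since $S$ is a $Z$-submodule of $\operatorname{End}_R(V)\cong\operatorname{Mat}_{n^r}(R)$, it is a finitely generated $Z$-module.

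Put $p=\omega_{(1,\dots,1)}$ and $P=pR$. By (1) and (2), both $P$ and the $R$-span of the other $\omega_{\mathbf i}$ are $H$-submodules. The idempotent $e\in S$ is the resulting projection onto $P$. Thus
$$Se=\operatorname{Hom}_H(P,V),\qquad eSe=\operatorname{End}_H(P).$$

## 3. Proof of Theorem B

Let $F$ and $K$ be the fraction fields of $Z$ and $R$, and write $M_F=M\otimes_ZF$. Every rational function can be written with a symmetric denominator. Hence $R_F=K$ and $F=K^{\mathfrak S_r}$, so $[K:F]=r!$.

**Lemma 1.** *The action of $H$ on $P$ induces an isomorphism $H_F^{\mathrm{op}}\cong\operatorname{End}_F(P_F)$.*

*Proof.* Identify $P_F$ with $K$ by $pf\leftrightarrow f$. The image of $H_F$ contains all multiplications by elements of $K$. By (1) and $pT_i=qp$, the element $T_i$ acts as
$$f\longmapsto(q-b_i)f^{s_i}+b_if,\qquad\text{where}\quad q-b_i=\frac{X_{i+1}-qX_i}{X_{i+1}-X_i}\ne0.$$
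So the image also contains every $s_i$, and hence all of $\mathfrak S_r$.

By Dedekind's lemma, distinct automorphisms of $K$ are linearly independent over $K$. The image therefore has $F$-dimension at least $(r!)^2$, and so equals $\operatorname{End}_F(K)$. The map is also injective, because $H_F=\sum_wT_wK$ has $F$-dimension at most $(r!)^2$. ∎

**Lemma 2.** *We have $eSe=Ze\cong Z$, and the left $S$-module $Se$ is faithful.*

*Proof.* An $H$-endomorphism of $P=pR$ is multiplication by some $f\in R$. By Lemma 1 it commutes with all of $\operatorname{End}_F(K)$, so $f\in R\cap F=Z$. This proves the first claim.

Suppose $a\in S$ satisfies $aSe=0$. This means that $a\varphi=0$ for every $H$-map $\varphi:P\to V$. Let $\psi:P_F\to V_F$ be an $H_F$-map, and choose $0\ne z\in Z$ with $z\psi(p)\in V$. Then $z\psi$ maps $P$ into $V$, so $a\psi=0$. By Lemma 1, $H_F$ is a matrix algebra with simple module $P_F$, so $V_F$ is a direct sum of copies of $P_F$. Hence $a$ vanishes on $V_F$. Since $V$ is free over $R$, it embeds in $V_F$, and so $a=0$. ∎

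*Proof of Theorem B.* The field $Z/\mathfrak m$ is finite over $\Bbbk$ by the Nullstellensatz. So the algebra $\bar S=S/\mathfrak mS$ and its module $W=W_{\mathfrak m}$ are finite-dimensional.

**$W$ is indecomposable.** By Lemma 2, $eW=eSe/\mathfrak m\,eSe$ is one-dimensional over $Z/\mathfrak m$. If $W=W'\oplus W''$, then $eW=eW'\oplus eW''$, so $eW$ lies in one summand. Since $eW$ generates $W$, that summand is $W$.

**Every simple $\bar S$-module $L$ occurs in $W$.** Choose a primitive idempotent $\varepsilon\in\bar S$ such that $L$ is the unique simple quotient of $\bar S\varepsilon$. Let $a\in S$ be any preimage of $\varepsilon$.

Suppose that $\varepsilon W=0$. Then $a$ maps the finitely generated $Z$-module $Se$ into $\mathfrak mSe$. By the Cayley–Hamilton theorem [AM, Proposition 2.4], some element
$$a^N+z_1a^{N-1}+\dots+z_N,\qquad z_1,\dots,z_N\in\mathfrak m,$$
kills $Se$. By Lemma 2, this element is zero in $S$. Reducing modulo $\mathfrak mS$ gives $\varepsilon=\varepsilon^N=0$, a contradiction.

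Hence $\varepsilon x\ne0$ for some $x\in W$. The submodule $\bar S\varepsilon x$ of $W$ is a nonzero quotient of $\bar S\varepsilon$, so it has $L$ as a quotient. Conversely, $\mathfrak m$ kills every composition factor of $W$.

**Blocks.** Let $\mathcal C_{\mathfrak m}$ be the category of finite-dimensional $S$-modules killed by a power of $\mathfrak m$. Its simple objects are the simple $\bar S$-modules. Since $Z$ is central, primary decomposition under $Z$ splits the category of finite-dimensional $S$-modules as $\bigoplus_{\mathfrak m}\mathcal C_{\mathfrak m}$. Now apply (∗) to the modules $W_{\mathfrak m}$. ∎

## 4. Proof of Theorem A

Now let $\Bbbk=\mathbb C$, let $n\ge2$, and let $v$ not be a root of unity.

### 4.1 The setting

The algebra $U=U_v(\widehat{\mathfrak{gl}}_n)$ has commuting Drinfeld generators $\mathtt k_i^{\pm1}$ and $\mathtt g_{i,t}$, for $1\le i\le n$ and $t\ne0$. Put
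$$\mathscr Q_i^\pm(u)=\exp\Big(-\sum_{t\ge1}\frac{\mathtt g_{i,\pm t}}{[t]_v}(vu)^{\pm t}\Big),\qquad \mathsf z_t=\frac{t\,v^t}{[t]_v}\sum_{i=1}^n\mathtt g_{i,t}\quad(t\ge1),$$
where $[t]_v=(v^t-v^{-t})/(v-v^{-1})$. For $Q=\prod_j(1-a_ju)$ with all $a_j\ne0$, put $Q^\pm=\prod_j(1-a_j^{\pm1}u^{\pm1})$.

By definition, a finite-dimensional $U$-module lies in $\widehat{\mathcal F}_n$ if it satisfies two conditions:

- **(P1)** The $\mathtt k_i$ act diagonalizably.
- **(P2)** Every joint generalized eigenvalue of the $\mathtt k_i$ and the coefficients of the $\mathscr Q_i^\pm(u)$ is given by $(v^{\deg Q_i},Q_i^\pm(u))_i$ for some $\mathbf Q\in\Gamma^n$.

Both conditions pass to subquotients, and (P2) depends only on the composition factors.

We use the following standard facts, on which [F1] also rests.

- **(U1)** [FM] The simple objects of $\widehat{\mathcal F}_n$ are the $L(\mathbf Q)$ with $\mathbf Q$ dominant. The module $L(\mathbf Q)$ is generated by a vector on which each $\mathscr Q_i^+(u)$ acts as $Q_i(u)$.
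- **(U2)** [DDF; recalled in F1, §2] The $\mathsf z_t$ are central in $U$. In the action of $U$ on $V$, the element $\mathsf z_t$ acts as $X_1^t+\dots+X_r^t$, and $\mathtt k_j$ multiplies $\omega_{\mathbf i}$ by $v^{\#\{l\,:\,i_l=j\}}$. This action defines a surjection $\zeta_r:U\to S$ [DDF, Theorem 3.8.1].
- **(U3)** [DDF, Theorem 4.6.8] The simple $S$-modules, inflated along $\zeta_r$, are the $L(\mathbf Q)$ with $\mathbf Q$ dominant and $\deg\pi(\mathbf Q)=r$.

The formulas in (U2) come straight from the definition of the action: $\mathtt k_j$ is group-like, while $\mathsf z_t$ is primitive and acts on $\Omega$ by $\omega_i\mapsto\omega_{i-tn}$.

### 4.2 The translation

**Elliptic characters are polynomials.** Extend $\pi$ to $\mathsf X(n)$ by the same formula. It is trivial on $\mathsf R(n)$. Since $\Lambda_{i,a}\equiv\Lambda_{1,a}$ modulo $\mathsf R(n)$, every $\mathbf Q$ is congruent to $(\pi(\mathbf Q),1,\dots,1)$. Thus
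$$\overline{\mathbf Q}=\overline{\mathbf Q'}\iff\pi(\mathbf Q)=\pi(\mathbf Q').$$
The tuple $(g,1,\dots,1)$ is dominant for every $g\in\Gamma$. So $\pi$ identifies $\Xi_n$ with $\Gamma$ and $\Xi_{n,r}$ with $\Gamma_r$. We write $\widehat{\mathcal F}_{n,g}$ and $\widehat{\mathcal F}_{n,r,g}$ accordingly.

**They are central characters.** The series
$$D(u)=\prod_{i=1}^n\mathscr Q_i^+(u)=\exp\Big(-\sum_{t\ge1}\mathsf z_t\frac{u^t}{t}\Big)$$
has central coefficients. By (U1), it acts on $L(\mathbf Q)$ as $\pi(\mathbf Q)$. Decomposing modules into joint generalized eigenspaces for its coefficients gives
$$\widehat{\mathcal F}_n=\bigoplus_{g\in\Gamma}\widehat{\mathcal F}_{n,g}.\tag{3}$$

**Blocks of $\widehat{\mathcal F}_{n,r}$.** By (U2),
$$\zeta_r(D(u))=\prod_{j=1}^r(1-X_ju).$$
The maximal ideals of $Z=\mathbb C[\sigma_1,\dots,\sigma_r,\sigma_r^{-1}]$ correspond bijectively to the polynomials $g\in\Gamma_r$: the ideal $\mathfrak m_g$ is generated by the coefficients of $\prod_j(1-X_ju)-g(u)$. By (U3), the simple $S$-modules killed by $\mathfrak m_g$ are exactly the $L(\mathbf Q)$ with $\pi(\mathbf Q)=g$. Hence $\mathcal C_{\mathfrak m_g}=\widehat{\mathcal F}_{n,r,g}$. By Theorem B, these are the blocks of $\widehat{\mathcal F}_{n,r}$.

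**Blocks of $\widehat{\mathcal F}_n$.** Let $g\in\Gamma$ have degree $r$, and inflate $W_{\mathfrak m_g}$ along the surjection $\zeta_r$. By Theorem B, the result is an indecomposable $U$-module whose composition factors are exactly the simple objects of $\widehat{\mathcal F}_{n,g}$.

This module satisfies (P2) because its composition factors do. It satisfies (P1) because $\prod_{j=0}^r(\zeta_r(\mathtt k_i)-v^j)=0$ by (U2), and the $v^j$ are distinct. So it lies in $\widehat{\mathcal F}_{n,g}$. By (∗), the decomposition (3) is the block decomposition.

Each of the conditions 1–4 is now equivalent to $\pi(\mathbf Q)=\pi(\mathbf Q')$. This proves Theorem A. ∎

## 5. A by-product: the centre

The proof did not need the centre of $S$, but Lemma 2 determines it. This recovers the centre theorem of Fu and Hu [FH], with no restriction on the field or on $v$.

**Corollary.** *For every field $\Bbbk$ and every $v\in\Bbbk^*$, the centre of $S$ is $Z$.*

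*Proof.* Let $c\in S$ be central. By Lemma 2, $ce=ece=ze$ for some $z\in Z$. Then $(c-z)Se=S(c-z)e=0$. Since $Se$ is faithful, $c=z$. ∎

## References

- **[AM]** M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.
- **[BG]** K. A. Brown and I. Gordon, *The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras*, Math. Z. 238 (2001); arXiv:math/9911234.
- **[CM]** V. Chari and A. Moura, *Characters and blocks for finite-dimensional representations of quantum affine algebras*, Int. Math. Res. Not. (2005); arXiv:math/0406151.
- **[CP]** V. Chari and A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).
- **[DDF]** B. Deng, J. Du and Q. Fu, *A Double Hall Algebra Approach to Affine Quantum Schur–Weyl Theory*, London Math. Soc. Lecture Note Ser. 401, Cambridge University Press, 2012.
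- **[EG]** P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).
- **[EM]** P. Etingof and A. Moura, *Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras*, Represent. Theory 7 (2003); arXiv:math/0204302.
- **[F1]** Q. Fu, *Blocks of affine quantum Schur algebras*, arXiv:1304.5757.
- **[F2]** Q. Fu, *Affine Schur–Weyl theory for loop semigroups and polynomial representations*, arXiv:2610.11282.
- **[FH]** Q. Fu and J. Hu, *Affine quantum Schur–Weyl duality*, arXiv:2609.19608.
- **[FM]** E. Frenkel and E. Mukhin, *The Hopf algebra $\operatorname{Rep}U_q\widehat{\mathfrak{gl}}_\infty$*, Selecta Math. (N.S.) 8 (2002).
- **[L]** G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).
- **[LM]** S. Lyle and A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007); arXiv:math/0607451.
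- **[M]** B. J. Müller, *Localization in non-commutative Noetherian rings*, Canad. J. Math. 28 (1976).
- **[VV]** M. Varagnolo and E. Vasserot, *On the decomposition matrices of the quantized Schur algebra*, Duke Math. J. 100 (1999).
- **[Y]** D. Yang, *On the affine Schur algebra of type A II*, arXiv:math/0609660.
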